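\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\esum}{\mathbin{\widetilde{\#}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Negative amphichiral knots and free groups of concordance classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

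\begin{abstract}
In 2022, Boyle and Chen asked whether the equivariant connected sum of strongly negative amphichiral knots is commutative, up to equivariant isotopy or up to equivariant concordance. In this paper, we show that it is not: the smooth and topological equivariant concordance groups both contain a free group of infinite rank consisting of ribbon knots. First, we use signatures of iterated double covers to show that any symmetric slice disk for a sum of certain satellite knots pairs off the summands. Second, we use a quadruple Massey product in characteristic two to show that no two pairs cross. As a consequence, the homology cobordism group of the M\"obius band also contains a free group of infinite rank. The prime two is essential: after it is inverted, every strongly negative amphichiral knot has equivariant concordance order at most two.
\end{abstract}
\maketitle
\tableofcontents

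\section{Introduction}
A knot $K\subset S^3=\R^3\cup\{\infty\}$ is \emph{strongly negative amphichiral} if it passes through $0$ and $\infty$ and is preserved by the point reflection $\rho(x)=-x$. Once an orientation and a fixed point have been chosen, two such knots have an equivariant connected sum $K\esum K'$, and their equivariant concordance classes form a group. We write $\mathcal A$ for this group in the smooth category and $\mathcal A^{\rm top}$ in the topological category. Forgetting the symmetry sends these groups to the $2$-torsion of the usual concordance groups, but little has been known about their own structure. For example, it was only recently that Boyle and Issa \cite{BI} decided which of the slice examples with at most 12 crossings are equivariantly slice, and they left three cases open.

In this paper we show that $\mathcal A$ and $\mathcal A^{\rm top}$ are very far from abelian. For the analogous group of strongly invertible knots, Di Prisa found non-trivial commutators \cite{DP}, and Di Prisa and Framba proved non-solvability \cite{DPF}, as a step toward the conjecture of Alfieri and Boyle that there is a non-abelian free subgroup \cite{AB}. For strongly negative amphichiral knots, Boyle and Chen asked whether $\esum$ is commutative up to equivariant isotopy or concordance \cite[Question 1.12]{BC}. To our knowledge, no non-trivial commutator in $\mathcal A$ was known.

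\subsection{The equivariant concordance group}
Our main result answers both parts of this question.

\begin{theorem}\label{thm:free}
The group $\mathcal A$ contains a free group of countably infinite rank which injects into $\mathcal A^{\rm top}$, and all of whose elements are represented by ribbon knots.
\end{theorem}

The free group is generated by commutators of knots $K_0,K_1,K_2,\dots$, which we obtain from the square knot by symmetric satellite operations with twist knots as companions; see Definition \ref{def:Kr}. Theorem \ref{thm:free} follows from a restriction on the relations among these knots. Here $K^*$ denotes $K$ with the other choice of fixed point, which represents the inverse of $K$.

\begin{theorem}\label{thm:main}
Let $K=L_1\esum\cdots\esum L_n$, where each $L_i$ is $K_{r_i}$ or $K_{r_i}^*$. Suppose that $K$ bounds a locally flat disk $D\subset B^4$ and that $\rho$ extends to a homeomorphism of $(B^4,D)$. Then $x_{r_1}\cdots x_{r_n}=1$ in the free product
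\[
\langle x_0,x_1,x_2,\dots\mid x_0^2=x_1^2=x_2^2=\dots=1\rangle .
\]
\end{theorem}

\begin{remark}
The extension of $\rho$ need not be standard, and need not even have finite order. Thus Theorem \ref{thm:main} also obstructs equivariant sliceness in the more permissive senses of \cite{BI} and \cite{BC2}.
\end{remark}

In view of \cite{DPF}, one might try to prove Theorem \ref{thm:main} with Milnor invariants. However, the fixed set of $\rho$ supplies no second link component, and the quotient of the knot exterior is a homology circle, so its nilpotent quotients are all cyclic. We work instead with the pro-$2$ completion $G$ of the commutator subgroup of $\pi_1(B^4-D)$. Signatures of finite $2$-group covers force each satellite axis to be conjugate in $G$ to a curve in another summand, and duality promotes this to a pairing of the summands. If two pairs cross, then a quadruple Massey product is incompatible with the symmetry.

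For a first application, recall that the half-Conway polynomial distinguishes arbitrarily many symmetries on a single knot up to equivariant isotopy \cite[Proposition 1.3]{BC}. We can distinguish symmetries which this polynomial cannot, and we can do so up to concordance.

\begin{corollary}\label{cor:orders}
The $n!$ equivariant connected sums of $K_1,\dots,K_n$, one for each ordering, have the same underlying knot and the same half-Conway polynomial, but are distinct in $\mathcal A^{\rm top}$.
\end{corollary}

For a second application, the quotient of the exterior of a strongly negative amphichiral knot is a homology cylinder over the M\"obius band. Homology cobordism classes of such cylinders form a group, as they do over an orientable surface \cite{Le2}.

\begin{corollary}\label{cor:mobius}
The smooth and topological homology cobordism groups of homology cylinders over the M\"obius band contain free groups of infinite rank.
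\end{corollary}

Finally, we show that the use of the prime $2$ cannot be avoided. Kawauchi proved that every strongly negative amphichiral knot is slice in a $\Z[\frac12]$-homology ball \cite{Ka}. The following is an equivariant counterpart.

\begin{theorem}\label{thm:half}
For every directed strongly negative amphichiral knot $K$, there is a smooth $\Z[\frac12]$-homology $4$-ball with a smooth involution extending $\rho$, in which $K\esum K$ bounds a smooth invariant disk. The fixed set is an arc in this disk.
\end{theorem}

In particular, if concordances are taken in $\Z[\frac12]$-homology cobordisms, then the equivariant concordance group has exponent at most two and is abelian. No invariant of rational equivariant concordance can detect the free group in Theorem \ref{thm:free}.

\begin{remark}
Several of our tools have a long history. Letting the degree of a cyclic cover tend to infinity is the method of Casson and Gordon \cite{CG}, and the satellite formula is due to Litherland \cite{Li}; see also \cite{Fri}. Signatures associated to $p$-groups were used by Levine \cite{Le1} and Cha \cite{Cha}. Franklin \cite{Fra} used signatures to distinguish satellites by their axes, and Miller \cite{Mil} used symmetric satellites to produce amphichiral knots of large $4$-genus. We also use Milnor's duality theorem \cite{Mi} and Dwyer's description of Massey products by unipotent matrices \cite{Dw}.
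\end{remark}

\subsection{Open questions}
Our proof depends on the companions of the knots $K_r$, so it does not apply to the simplest examples.

\begin{question}
Do $4_1$ and $6_3$ commute in $\mathcal A$?
\end{question}

Theorem \ref{thm:main} gives a homomorphism onto a free product, but only from the subgroup generated by the $K_r$.

\begin{question}
Does $\mathcal A$ surject onto a non-abelian free group? What is the center of $\mathcal A$?
\end{question}

\subsection*{Organization}
In Section \ref{sec:background} we recall the equivariant concordance group and describe the symmetry on the group of a connected sum. In Section \ref{sec:knots} we construct the knots $K_r$. Section \ref{sec:pro2} introduces the group $G$, and in Section \ref{sec:pairing} we pair off the summands. In Section \ref{sec:proof} we prove Theorem \ref{thm:main}, and deduce Theorem \ref{thm:free} and Corollaries \ref{cor:orders} and \ref{cor:mobius}. In Section \ref{sec:half} we prove Theorem \ref{thm:half}.

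\section{Background on equivariant concordance}\label{sec:background}
Every smooth involution of $S^3$ with exactly two fixed points is conjugate to $\rho$ \cite{HS,Liv}. Following \cite[Section 2]{BC}, a \emph{direction} on a strongly negative amphichiral knot consists of an orientation and a preferred fixed point, which we place at $\infty$. We arrange that near both fixed points the knot agrees with the oriented first coordinate axis. Deleting small balls about the fixed points then leaves a $\rho$-invariant string link with two strands in $S^2\times I$.

\begin{definition}
The \emph{equivariant connected sum} $K\esum K'$ is obtained by stacking these string links. An \emph{equivariant concordance} is a concordance in $S^3\times I$ which is invariant under $\rho\times{\rm id}$ and is a product near the two fixed arcs. Directed knots modulo smooth, respectively locally flat, equivariant concordance form the group $\mathcal A$, respectively $\mathcal A^{\rm top}$.
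\end{definition}

As usual for string links, the inverse of $K$ is obtained by reflecting the $I$ factor and reversing the knot. The composition of this reflection with $\rho$ is an orientation-preserving equivariant map which identifies $K^*$ with the inverse of $K$.

The exterior $E$ of the string link is a copy of the knot exterior. The involution is free on $E$, and $E/\rho$ is the exterior of an arc in $\R P^2\times I$, with a M\"obius band at each end. It is a homology circle \cite[Lemma 1]{HK}, and hence a homology cylinder over the M\"obius band.

\begin{lemma}\label{lem:tau}
Let $E=E_1\cup\dots\cup E_n$ be the exterior of $L_1\esum\cdots\esum L_n$, and let $t\in\pi_1(E)$ be the meridian. There are longitudes $\lambda_i\in\pi_1(E_i)$, and automorphisms $\tau_1,\dots,\tau_n$ of $\pi_1(E)$ induced by $\rho$, with the following properties.
\begin{enumerate}
\item Each $\lambda_i$ commutes with $t$, and $\lambda_1\cdots\lambda_n$ is a longitude of the sum.
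\item $\tau_i$ fixes $t$, and $\tau_i^2$ is conjugation by $t$.
\item $\tau_i$ preserves $\pi_1(E_i)$, and $\tau_i(\lambda_i)=\lambda_i^{-1}$.
\item If $i<j$ and $\Lambda=\lambda_i\cdots\lambda_{j-1}$, then $\tau_i(x)=\Lambda\,\tau_j(x)\,\Lambda^{-1}$ for all $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
The pieces $E_i/\rho$ are stacked along M\"obius bands $M_0,\dots,M_n$. Base all loops using an arc which runs along the tube around the knot, and let $w_i$ be the generator of $\pi_1(M_i)$ with $w_i^2=t$. Put
\[
\lambda_i=w_{i-1}^{-1}w_i=w_{i-1}w_i^{-1},\qquad \tau_i(x)=w_{i-1}xw_{i-1}^{-1}.
\]
The boundary of $E_i/\rho$ is a Klein bottle with group $\langle w_{i-1},w_i\mid w_{i-1}^2=w_i^2\rangle$, so $t$ and $\lambda_i$ form a basis of $\pi_1(\partial E_i)$. Since $\tau_i$ fixes $t$ and inverts $\lambda_i$, the class $\lambda_i$ is null-homologous and is therefore a longitude. The same applies to $\lambda_1\cdots\lambda_n=w_0^{-1}w_n$. The remaining claims follow from $w_i^2=t$ and $w_{i-1}=\Lambda w_{j-1}$.
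\end{proof}

\section{Symmetric satellites of the square knot}\label{sec:knots}
Let $T$ be a trefoil, and let $S=T\#\overline T$ be the square knot, with the symmetry which exchanges the summands and with a fixed direction. It is fibered, with fiber $F_S$ of genus two. The sixth power of the monodromy is a product of Dehn twists about the two separating curves which bound the trefoil fibers. By \cite[Proposition 4.5]{BC}, the half-Alexander polynomial of $S$ is $\Delta_T(\tau^2)$. In other words, the automorphism of Lemma \ref{lem:tau} acts on $H_1(F_S;\Z)$ with characteristic polynomial
\begin{equation}\label{eq:charpoly}
\tau^4-\tau^2+1.
\end{equation}
This polynomial is irreducible, and its roots are the primitive twelfth roots of unity.

We first choose the axes. View $F_S$ as a disk with four bands attached in the cyclic order $1,2,3,4,1,2,3,4$. The cores of the bands extend to simple closed curves $c_1,\dots,c_4$ through the center of the disk. They generate $\pi_1(F_S)$, and any two of them meet only at the center, where they are transverse.

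\begin{lemma}
There are knots $\eta_1,\dots,\eta_4\subset S^3-S$, with $\eta_k$ freely homotopic to $c_k$, such that the eight knots $\eta_k$ and $\rho(\eta_k)$ form an unlink in $S^3$.
\end{lemma}
\begin{proof}
Take generic representatives and a symmetric diagram. Change crossings among the eight knots, in symmetric pairs, so that each $\eta_k$ always passes over each $\rho(\eta_l)$ and so that $\eta_1\cup\dots\cup\eta_4$ is an unlink. These changes are homotopies in $S^3-S$.
\end{proof}

Next we choose the companions. For a prime $p$, let $J_p$ be the twist knot with Seifert matrix $\left(\begin{smallmatrix}1&1\\0&p\end{smallmatrix}\right)$. Its Alexander polynomial $px^2-(2p-1)x+p$ has roots $\omega_p^{\pm1}=\exp(\pm2\pi\sqrt{-1}\,\vartheta_p)$ on the unit circle. The Levine-Tristram signature function $\sigma_{J_p}$ is locally constant away from these two points, and has a non-zero jump at each. Since $\omega_p+\omega_p^{-1}=2-1/p$, the number $\omega_p$ is a unit at all primes not over $p$ and is not a unit at the primes over $p$. Hence the $\omega_p$ are multiplicatively independent, that is,
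\begin{equation}\label{eq:independent}
1,\ \vartheta_2,\ \vartheta_3,\ \vartheta_5,\ \dots\ \text{ are linearly independent over }\Q.
\end{equation}

\begin{definition}\label{def:Kr}
Choose distinct primes $p(r,k)$ for $r\geq0$ and $1\leq k\leq4$. For each $k$, replace a tubular neighborhood of $\eta_k$ with the exterior of $J_{p(r,k)}$, gluing meridian to longitude and longitude to meridian. Make the $\rho$-symmetric replacement along $\rho(\eta_k)$. The image of $S$ is the directed knot $K_r$.
\end{definition}

The axes form an unlink, so the new manifold is $S^3$, and $\rho$ extends to an involution with the same two fixed points. Thus $K_r$ is strongly negative amphichiral. Note that the companion along $\rho(\eta_k)$ is the mirror image of $J_{p(r,k)}$.

Collapsing the companion exteriors to solid tori gives an equivariant degree one map from the exterior of $K_r$ to that of $S$. The axes are null-homologous, so this map induces an isomorphism of Alexander modules. Hence every $K_r$ has the same half-Conway polynomial as $S$, namely $1+z^2$.

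\subsection{Notation for connected sums}\label{sec:notation}
From here through Section \ref{sec:proof}, fix $K=L_1\esum\cdots\esum L_n$ with $L_i\in\{K_{r_i},K_{r_i}^*\}$. Let $Y$ be the $0$-surgery on $K$, let $Y^0$ be the $0$-surgery on the corresponding sum of copies of $S$ and $S^*$, and let $q\colon Y\to Y^0$ be the collapsing map. The automorphisms $\tau_i$ descend to $\pi_1(Y)$ and $\pi_1(Y^0)$, and they commute with $q_*$.

The manifold $Y^0$ fibers over the circle. Its closed fiber $F$ contains disjoint copies $F_1,\dots,F_n$ of $F_S$, one from each summand. We base $F_i$ so that $\pi_1(F_i)$ is the commutator subgroup of the $i$th knot group in Lemma \ref{lem:tau}. Then $\lambda_i$ represents $\partial F_i$, and
\begin{equation}\label{eq:relation}
\lambda_1\cdots\lambda_n=1\in\pi_1(F).
\end{equation}
We also write $t$ for conjugation by the meridian. Then $t^6$ acts on $\pi_1(F)$ as a product of Dehn twists about $2n$ disjoint separating curves, and so acts trivially on $H_1(F;\Z)$. Let $c_{i,k}\in\pi_1(F_i)$ be the copy of $c_k$. The axes in the $i$th summand are freely homotopic to $c_{i,k}$ and $\tau_i(c_{i,k})$.

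\section{The pro-$2$ completion of a slice disk exterior}\label{sec:pro2}
We will use only the following properties of a slice disk exterior.

\begin{definition}\label{def:filling}
A \emph{symmetric filling} of $K$ is a compact connected oriented topological $4$-manifold $X$ with $\partial X=Y$ such that
\begin{enumerate}
\item $H_*(X;\F_2)\cong H_*(S^1;\F_2)$, and some homomorphism $\pi_1(X)\to\Z$ sends $t$ to $1$, and
\item the map $\pi_1(Y)\to\pi_1(X)$ intertwines $\tau_1$ with an automorphism of $\pi_1(X)$.
\end{enumerate}
\end{definition}

The disk in Theorem \ref{thm:main} has a normal bundle \cite[Section 9.3]{FQ}, and its exterior is a symmetric filling. From now on we fix a symmetric filling $X$. Let $\widetilde X$ be its infinite cyclic cover and let $G$ be the pro-$2$ completion of $\pi_1(\widetilde X)$. All homomorphisms and cochains on $G$ are continuous; see \cite{RZ} for background. An open subgroup $U\leq G$ determines a finite cover $\widetilde X_U\to\widetilde X$, and $H_1(\widetilde X_U;\Z/2^e)=H_1(U;\Z/2^e)$ for every $e$.

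\begin{lemma}\label{lem:finite}
The group $G$ is topologically finitely generated, and $t-1$ is invertible on the finite groups $H^1(G;\F_2)$ and $H^2(G;\F_2)$. Each $\widetilde X_U$ is an infinite cyclic cover of a compact manifold, and has finite-dimensional homology over $\F_2$ and over $\Q$.
\end{lemma}
\begin{proof}
By the Wang sequence, $t-1$ is bijective on the finitely generated $\F_2[t^{\pm1}]$-module $H_m(\widetilde X;\F_2)$ for $m>0$, so this module is finite. The first statement follows because $H^1(G;\F_2)=H^1(\widetilde X;\F_2)$ and $H^2(G;\F_2)$ injects into $H^2(\widetilde X;\F_2)$.

Since $G$ has finitely many open subgroups of each index, some power of $t$ preserves $U$ and acts on $\widetilde X_U$ with compact quotient. The cover $\widetilde X_U\to\widetilde X$ is a tower of double covers, so $H_*(\widetilde X_U;\F_2)$ is finite. Writing $x$ for the deck transformation, the chain complex of $\widetilde X_U$ over $\Z[x^{\pm1}]$ therefore becomes acyclic over $\F_2(x)$, and hence over $\Q(x)$.
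\end{proof}

The group of a companion exterior, with any basing, maps into $\pi_1(\widetilde X)$. Its image in $G$ is abelian, since a finite $2$-group with cyclic abelianization is cyclic. The commutator subgroups of these groups generate $\ker q_*$, so the inclusion of $Y$ induces a homomorphism
\[
f\colon\pi_1(F)\longrightarrow G.
\]
We use the same symbol for an element of $\pi_1(F)$ and its image, and we let $B_i\leq G$ be the closure of $f(\pi_1(F_i))$. By Definition \ref{def:filling}(2), $\tau_1$ acts on $G$, and we define the other $\tau_i$ on $G$ by Lemma \ref{lem:tau}(4). These automorphisms commute with $f$ and with $t$. Moreover, $\tau_i$ preserves $B_i$ and carries each $B_j$ to a conjugate.

For an open subgroup $U$, let $F_U\to F$ be the possibly disconnected cover associated to the action of $\pi_1(F)$ on $U\backslash G$. The components of the preimage of $F_j$ correspond to double cosets $UgB_j$, and we denote them by $F_j^g$. The following is Milnor duality \cite{Mi}. We include a proof because our coefficients need not form a field.

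\begin{lemma}\label{lem:isotropic}
Let $R=\Z/2^e$. The intersection form of $F_U$ vanishes on the kernel of the map $H_1(F_U;R)\to H_1(U;R)$.
\end{lemma}
\begin{proof}
We use $R$ coefficients throughout. The map $q$ lifts to a proper degree one map $\partial\widetilde X_U\to F_U\times\R$. It induces isomorphisms on homology and on compactly supported cohomology, since a cyclic cover of a knot exterior whose order is a power of $2$ is an $R$-homology circle. This identifies the map in the statement with $H_1(\partial\widetilde X_U)\to H_1(\widetilde X_U)$.

Let $Z$ be $\widetilde X_U$ or its boundary, with deck transformation $x$. The finite group $H_*(Z)$ is annihilated by some $x^m-1$ with $m>0$. This is a unit in the flat $R[x^{\pm1}]$-algebras $R((x))$ and $R((x^{-1}))$, so the chain complex of $Z$ becomes contractible over both. The coefficient sequence
\[
0\to R[x^{\pm1}]\to R((x))\oplus R((x^{-1}))\to R[[x,x^{-1}]]\to0
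\]
then gives an isomorphism $H^1(Z)\to H^2_c(Z)$ which commutes with restriction to the boundary. On $F_U\times\R$ it is the cross product with a generator of $H^1_c(\R)$.

Now suppose that $y\in H_1(F_U)$ bounds in $\widetilde X_U$. Then its Poincar\'e dual in $H^2_c(\partial\widetilde X_U)$ extends over $\widetilde X_U$. By the previous paragraph, so does the class in $H^1(F_U)$ given by intersection with $y$. Hence this class vanishes on the kernel.
\end{proof}

\begin{corollary}\label{cor:injective}
The group $H_1(F_i;\Z)$ injects into the abelianization of $G$.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:isotropic} for $U=G$ and all $e$, the kernel is isotropic, so it has rank at most two. It is also $\tau_i$-invariant, and the polynomial (\ref{eq:charpoly}) is irreducible.
\end{proof}

\section{Pairing the summands with signatures}\label{sec:pairing}
The goal of this section is the following proposition, which depends on Lemmas \ref{lem:twist}, \ref{lem:conjugate}, and \ref{lem:together} below.

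\begin{proposition}\label{prop:pairing}
There is a fixed-point-free involution $i\mapsto i^*$ of $\{1,\dots,n\}$ with $r_{i^*}=r_i$, and there are elements $g_i\in G$, such that
\[
B_i=g_iB_{i^*}g_i^{-1}.
\]
Furthermore, every $g\in G$ with $B_i\subset gB_{i^*}g^{-1}$ lies in the coset $g_iB_{i^*}$.
\end{proposition}

For a closed oriented $3$-manifold $M$ and a unitary representation $\theta$ of $\pi_1(M)$ with finite image, let $\sigma(M,\theta)$ be the Atiyah-Patodi-Singer invariant \cite{APS}. If $M=\partial Z$ and $\theta$ extends over $Z$ with finite image, then
\begin{equation}\label{eq:APS}
\sigma(M,\theta)=\dim\theta\cdot\sign(Z)-\sign(Z;\theta).
\end{equation}
This also holds for topological $Z$, since the smooth and topological bordism groups of a finite group agree rationally. We choose signs so that for $0$-surgery on a knot $J$, and the character sending the meridian to a root of unity $z$, this invariant is $\sigma_J(z)$. For a unitary matrix $A$, let $\sigma_J(A)$ be the sum of $\sigma_J$ over the eigenvalues of $A$, with multiplicity.

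Suppose that $M'$ is obtained from $M$ by replacing a union $V$ of solid tori with a manifold $V'$, and let $M''=V'\cup-V$. Gluing $M\times I$ to $M''\times I$ along $V\times\{1\}$ gives a cobordism $Z$ from $M\sqcup M''$ to $M'$, which we call the \emph{replacement cobordism}. If this is a satellite operation with axis $\eta$ and companion $J$, then $M''$ is the $0$-surgery on $J$, and any $\theta$ on $M$ extends over $Z$ so as to be abelian on $M''$. The map $H_1(V;\theta)\to H_1(M'';\theta)$ is then injective, so $H_2(Z;\theta)$ is carried by $\partial Z$, and likewise for trivial coefficients. Thus (\ref{eq:APS}) gives the satellite formula (cf.\ \cite{Li})
\begin{equation}\label{eq:satellite}
\sigma(M',\theta)=\sigma(M,\theta)+\sigma_J(\theta(\eta)).
\end{equation}

For a unitary representation $\theta$ of a finite quotient of $G$ and an integer $d>0$, put
\begin{equation}\label{eq:Phi}
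\Phi_d(\theta)=\sum_{i=1}^n\ \sum_{k=1}^4\ \sum_{m=0}^{2d-1}(-1)^m\,\sigma_{J_{p(r_i,k)}}\big(\theta(\tau_i^mc_{i,k})\big).
\end{equation}

\begin{lemma}\label{lem:twist}
If $6$ divides $d$ and $\theta\circ t^d=\theta$, then $\Phi_d(\theta\otimes\chi)=\Phi_d(\theta)$ for every character $\chi\colon G\to S^1$.
\end{lemma}
\begin{proof}
Since $t^6$ acts trivially on $H_1(F;\Z)$, replacing $d$ with $Nd$ multiplies both sides by $N$. It therefore suffices to show that their difference is bounded as $d$ runs over the multiples of some fixed integer.

Choose a $t$-invariant open normal subgroup $U$ on which $\theta$ and $\chi$ are trivial, and let $P=G/U$. Consider those $d$ which are divisible by $6|P|$ and for which $t^d$ acts trivially on $P$. Let $X_d$, $Y_d$, and $Y^0_d$ be the $d$-fold cyclic covers. Sending $t^d$ to $1$ gives compatible homomorphisms from their fundamental groups to $P$. Let $\psi$ be $\theta$ or $\theta\otimes\chi$, and let $O(1)$ denote a quantity bounded independently of $d$.

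The $P$-cover of $X_d$ is $\widetilde X_U/t^d$. By the Wang sequence, its second Betti number is at most $b_1(\widetilde X_U)+b_2(\widetilde X_U)$, which is finite by Lemma \ref{lem:finite}. Hence $\sigma(Y_d,\psi)=O(1)$ by (\ref{eq:APS}). Next, $Y_d$ is obtained from $Y^0_d$ by satellite operations along the lifts of the axes. These represent the elements $\tau_i^mc_{i,k}$ with $0\leq m<2d$, and the companion is mirrored when $m$ is odd. By (\ref{eq:satellite}),
\[
\Phi_d(\psi)=-\sigma(Y^0_d,\psi)+O(1).
\]

The monodromy of $Y^0_d$ is a product of $(\pm d/6)$th powers of Dehn twists about separating curves $\delta$. Thus $Y^0_d$ is obtained from $F\times S^1$ by surgery on these curves, with slopes $\mu_\delta\pm(d/6)\delta$, where $\mu_\delta$ is the meridian. Map $\pi_1(F\times S^1)$ to $P$ by $f$ on the first factor and trivially on the second. This kills the surgery slopes, so it extends over the replacement cobordism $Z$, and it restricts to the given homomorphism on $Y^0_d$. Up to homotopy, $Z$ is $F\times S^1$ with $4n$ cells attached, so its signatures are $O(1)$. Also $\sigma(F\times S^1,\psi)=0$, because reflection of $S^1$ preserves $\psi$. It follows that
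\[
\sigma(Y^0_d,\psi)=\sum_\delta\sigma(M_\delta,\psi)+O(1),
\]
where $M_\delta$ is a lens space whose fundamental group is generated by $\delta$. Each $\delta$ is null-homologous in $F$, so $\chi(\delta)=1$ and the sum is the same for both choices of $\psi$.
\end{proof}

\begin{lemma}\label{lem:conjugate}
For each $i$ and $k$, there is a $j\neq i$ with $r_j=r_i$ such that $c_{i,k}$ is conjugate in $G$ to an element of $B_j$.
\end{lemma}
\begin{proof}
By compactness, it suffices to prove this in $P=G/U$ for each $t$-invariant open normal subgroup $U$. Fix a multiple $d$ of $6$ such that $t^d$ acts trivially on $P$. Each term of (\ref{eq:Phi}) has a group element $\gamma$, a sign $\sign(\gamma)=(-1)^m$, and a prime $p_\gamma$; we use $\gamma$ as a label for the term. Let $H$ be the image of $H_1(F;\Z)$ in the abelianization of $G$. By Corollary \ref{cor:injective}, each class $[\gamma]\in H\otimes\Q$ is non-zero.

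Let $\theta$ be a unitary representation of $P$. The expression for $\Phi_d(\theta\otimes\chi)$ makes sense for every $\chi\in\Hom(H,S^1)$. It is locally constant on the open set where no $\chi(\gamma)\theta(\gamma)$ has $\omega_{p_\gamma}^{\pm1}$ as an eigenvalue. The characters of $G$ separate the points of $H$, so they are dense in $\Hom(H,S^1)$. By Lemma \ref{lem:twist}, the expression is therefore constant on this open set. Writing ${\rm e}(y)=\exp(2\pi\sqrt{-1}\,y)$, we conclude that
\begin{equation}\label{eq:walls}
\xi\longmapsto\sum_\gamma\ \sum_{z'}\ \sign(\gamma)\,\sigma_{J_{p_\gamma}}\big(z'\,{\rm e}(\xi[\gamma])\big),\qquad\xi\in\Hom(H,\R),
\end{equation}
is constant off a locally finite union of hyperplanes. Here $z'$ runs over the eigenvalues of $\theta(\gamma)$, which are roots of unity.

Let $h=[c_{i,k}]$ and $p=p(r_i,k)$, and let $z={\rm e}(y)$ with $y\in\Q$. We compute the jump of (\ref{eq:walls}) at a generic point of the hyperplane $\xi(h)+y=\vartheta_p$. The term of $\gamma$ and $z'={\rm e}(y')$ jumps along the hyperplanes
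\[
\varepsilon\,(\xi[\gamma]+y')\in\vartheta_{p_\gamma}+\Z,\qquad\varepsilon=\pm1.
\]
If one of these is the given hyperplane, then $\varepsilon[\gamma]=bh$ for some $b\in\Q$, and $b(\vartheta_p-y)+\varepsilon y'\in\vartheta_{p_\gamma}+\Z$. By (\ref{eq:independent}) this means that $p_\gamma=p$, $b=1$, and $(z')^\varepsilon=z$. Every such term is equal to $\sign(\gamma)\,\sigma_{J_p}(z\,{\rm e}(\xi(h)))$.

Let $\Gamma$ be the set of $\gamma$ with $p_\gamma=p$ and $[\gamma]=\varepsilon_\gamma h$ for a sign $\varepsilon_\gamma$. Since the total jump is zero, the multiplicities of $z$ in the matrices $\theta(\gamma^{\varepsilon_\gamma})$, for $\gamma\in\Gamma$, have signed sum zero. Multiplying by $z$ and summing over $z$ gives
\[
\sum_{\gamma\in\Gamma}\sign(\gamma)\tr\theta(\gamma^{\varepsilon_\gamma})=0.
\]
This holds for every $\theta$, and the characters of $P$ span its class functions. Since $c_{i,k}\in\Gamma$ has positive sign, it is conjugate in $P$ to $\gamma^{\pm1}$ for some $\gamma\in\Gamma$ of negative sign. The primes $p(r,k)$ are distinct, so $\gamma=\tau_j^mc_{j,k}$ with $r_j=r_i$ and $m$ odd.

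Finally, if $j=i$, then Corollary \ref{cor:injective} gives $\tau_i^m[c_{i,k}]=\pm[c_{i,k}]$ in $H_1(F_i;\Z)$. This is impossible, since an odd power of a primitive twelfth root of unity is not $\pm1$.
\end{proof}

\begin{lemma}\label{lem:together}
Suppose that $c_{i,k}\in gB_jg^{-1}$ and $c_{i,l}\in g'B_{j'}(g')^{-1}$, where $k\neq l$ and $j,j'\neq i$. Then $j=j'$ and $gB_j=g'B_j$.
\end{lemma}
\begin{proof}
Let $U$ be an open normal subgroup of index $N$. Let $y_k$ and $y_l$ be the closed lifts of $c_{i,k}^N$ and $c_{i,l}^N$ to $F_i^1\subset F_U$ which start at the identity coset. They meet, and all of their intersections lie over one point of $F$ and have the same sign. Hence $y_k\cdot y_l\neq0$ in $R=\Z/2^e$ for large $e$.

Since $c_{i,k}^N\in U\cap gB_jg^{-1}$, there is a class $y_k'\in H_1(F_j^g;R)$ with the same image in $H_1(U;R)$ as $y_k$. Choose $y_l'\in H_1(F_{j'}^{g'};R)$ similarly. Both subsurfaces are disjoint from $F_i^1$, so Lemma \ref{lem:isotropic} gives
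\[
0=(y_k-y_k')\cdot(y_l-y_l')=y_k\cdot y_l+y_k'\cdot y_l'.
\]
Thus $y_k'\cdot y_l'\neq0$, which forces $F_j^g=F_{j'}^{g'}$. That is, $j=j'$ and $UgB_j=Ug'B_j$. Now intersect over all $U$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pairing}]
The four elements $c_{i,k}$ topologically generate $B_i$. By Lemmas \ref{lem:conjugate} and \ref{lem:together}, there are a unique index $i^*\neq i$ and a unique coset $g_iB_{i^*}$ with $B_i\subset g_iB_{i^*}g_i^{-1}$, and $r_{i^*}=r_i$. Then $B_i$ is also conjugate into $B_{i^{**}}$, and $i^{**}\neq i^*$, so uniqueness gives $i^{**}=i$. A closed subgroup of a profinite group is not properly contained in any of its conjugates. Hence the inclusion is an equality.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
It remains to show that the pairing is planar.

\begin{proposition}\label{prop:planar}
There are no indices with $i<j<i^*<j^*$.
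\end{proposition}

We begin by introducing a grading. The kernel of $\Aut(G)\to\Aut(H_1(G;\F_2))$ is a pro-$2$ group, so the closure of $\langle t\rangle$ in $\Aut(G)$ is the product of a pro-$2$ group and a finite cyclic group of odd order. Let $s$ be the component of $t$ in the second factor, and let $G^s$ be its fixed subgroup. Since $s$ is a limit of powers of $t$, it fixes each $\lambda_i$, preserves each $B_i$, and commutes with each $\tau_i$.

By Proposition \ref{prop:pairing}, $s$ also preserves the coset $g_iB_{i^*}$. An invariant coset of a coprime action contains a fixed point (apply \cite[Theorem 3.27]{Is} to finite quotients), so from now on we take $g_i\in G^s$.

Let $\F=\{0,1,\alpha,\alpha^{-1}\}$ be the field with four elements. We say that a function $u$ to $\F$ has \emph{weight} $\beta$ if $u\circ s=\beta u$. The automorphism $ts^{-1}$ acts unipotently on $H^1(G;\F)$ and $H^2(G;\F)$, so Lemma \ref{lem:finite} gives
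\begin{equation}\label{eq:vanish}
H^1(G;\F)^s=0\quad\text{and}\quad H^2(G;\F)^s=0.
\end{equation}
This is the step which fails for the disks in Theorem \ref{thm:half}.

Let ${\rm U}_m$ be the group of upper unitriangular $m\times m$ matrices over $\F$. We call the top right entry of such a matrix its \emph{corner}. Let $\langle\ ,\ \rangle_i$ be the intersection form on $H^1(F_i;\F)$.

\begin{lemma}\label{lem:Bi}
The map $H^1(B_i;\F)\to H^1(F_i;\F)$ is an isomorphism. The group $H^1(B_i;\F)$ is the sum of its subspaces of weights $\alpha$ and $\alpha^{-1}$, which are dual under $\langle\ ,\ \rangle_i$. If a homomorphism $B_i\to{\rm U}_3$ has superdiagonal $(u,u')$, then it sends both $\lambda_i$ and $g_i\lambda_{i^*}g_i^{-1}$ to the central element with corner $\langle u,u'\rangle_i$.
\end{lemma}
\begin{proof}
For each $y\in H_1(F_i;\F_2)$, choose $y'\in H_1(F_{i^*};\F_2)$ which has the same image in $H_1(B_i;\F_2)$ after conjugation by $g_i$. Then $y-y'$ vanishes in $H_1(G;\F_2)$. If $x\in H_1(F_i;\F_2)$ vanishes in $H_1(B_i;\F_2)$, then Lemma \ref{lem:isotropic} gives $x\cdot y=x\cdot(y-y')=0$ for all $y$, so that $x=0$. This proves the first statement. The same lemma gives $x\cdot y=x'\cdot y'$, so $y\mapsto y'$ is an isometry.

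By (\ref{eq:charpoly}), $t^2+t+1=0$ on $H^1(F_i;\F)$. Hence $s$ acts there as $t$, with eigenvalues $\alpha^{\pm1}$, and the second statement follows because $t$ preserves the form. Finally, $\lambda_i$ is a product of commutators of a symplectic basis, so its image is central with corner $\langle u,u'\rangle_i$. The same computation in $F_{i^*}$, together with the isometry, gives the image of $g_i\lambda_{i^*}g_i^{-1}$.
\end{proof}

If the pair $F_i,F_{i^*}$ bounded a product $F_i\times I$ in a fiber of $X$, then we could use the classes dual to annuli in that product. The following is an algebraic substitute.

\begin{definition}
Let $W_i\subset H^1(G;\F)$ consist of the classes which
\begin{enumerate}
\item vanish on $B_l$ for all $l\neq i,i^*$, and
\item lie in the image of the corestriction $\cores\colon H^1(U;\F)\to H^1(G;\F)$ for every open subgroup $U$ containing $B_i$.
\end{enumerate}
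\end{definition}

Both conditions depend only on the conjugacy classes of the subgroups $B_l$. Hence $W_i$ is preserved by $s$ and by every $\tau_j$.

\begin{lemma}\label{lem:W}
The restriction $W_i\to H^1(B_i;\F)$ is surjective.
\end{lemma}
\begin{proof}
Let $y$ and $y'$ be as in the previous proof, and let $U\supset B_i$ be open. The components $F_i^1$ and $F_{i^*}^{g_i}$ in $F_U$ are covers of degree one, so $y-y'$ lifts to a class in $H_1(F_U;\F_2)$, and this lift vanishes in $H_1(U;\F_2)$. By Lemma \ref{lem:isotropic}, its Poincar\'e dual vanishes on the kernel of $H_1(F_U;\F_2)\to H_1(U;\F_2)$, and so is pulled back from some $\widetilde u\in H^1(U;\F_2)$. Transfer commutes with pullback of covers, so $f^*(\cores\widetilde u)$ is the Poincar\'e dual of $y-y'$ in $F$.

Thus $\cores\widetilde u$ is dual to $y$ on $F_i$ and satisfies (1). Since $H^1(G;\F)$ is finite, we can choose $U$ so that the image of corestriction is as small as possible, and then (2) holds as well. The duals of the classes $y$ span $H^1(F_i;\F)$.
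\end{proof}

We now index the rows and columns of our matrices by an interval of integers. A homomorphism $G\to{\rm U}_m$ is \emph{graded} if its $(a,b)$ entry has weight $\alpha$ for $a$ odd and $b$ even, weight $\alpha^{-1}$ for $a$ even and $b$ odd, and weight $1$ otherwise.

\begin{lemma}\label{lem:corner}
For $m=3$ or $5$, a graded homomorphism from $G$ to ${\rm U}_m$ modulo its center has a unique graded lift to ${\rm U}_m$.
\end{lemma}
\begin{proof}
Write $\theta_{ab}$ for the given entries, numbered here from $1$ to $m$. A corner is a cochain whose coboundary is the cocycle $\sum_{1<b<m}\theta_{1b}\cup\theta_{bm}$. This cocycle is $s$-invariant, so it is a coboundary by (\ref{eq:vanish}). Averaging over the odd order group $\langle s\rangle$ gives a corner of weight $1$. Any two such corners differ by an element of $H^1(G;\F)^s=0$.
\end{proof}

\begin{definition}
A graded homomorphism $\theta\colon G\to{\rm U}_3$, with indices $1,2,3$, is \emph{adapted to $i$} if its superdiagonal entries $u,u'$ lie in $W_i$ and $\langle u,u'\rangle_i=1$.
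\end{definition}

Adapted homomorphisms exist. Indeed, $s$ has odd order, so Lemmas \ref{lem:Bi} and \ref{lem:W} provide $u,u'\in W_i$ of weights $\alpha$ and $\alpha^{-1}$ with $\langle u,u'\rangle_i=1$, and Lemma \ref{lem:corner} provides the corner. If $\theta$ is adapted to $i$ and has corner $\kappa$, then
\begin{equation}\label{eq:adapted}
\kappa(\lambda_i)=\kappa(\lambda_{i^*})=1,\qquad\text{and}\qquad\theta(B_l)=1\ \text{ for }l\neq i,i^*.
\end{equation}
Both claims follow from Lemma \ref{lem:Bi}; for the second, $\kappa$ restricts to a homomorphism of weight $1$ on $B_l$. Note also that $u$ and $u'$ vanish on $G^s$, so $\kappa$ is a homomorphism on $G^s$.

\begin{lemma}\label{lem:five}
Let $\theta$ and $\theta'$ be adapted to $i$ and $j$, where $j\neq i,i^*$. There is a graded homomorphism $\Theta\colon G\to{\rm U}_5$ whose blocks on the indices $1,2,3$ and $3,4,5$ are $\theta$ and $\theta'$.
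\end{lemma}
\begin{proof}
Let $(u,u')$ and $(v,v')$ be the superdiagonals of $\theta$ and $\theta'$. Let $G$ act on $V=\F^3$ through $\theta$, so that the last coordinate is a $G$-map $V\to\F$. The open subgroup $U=\ker\theta$ contains $B_j$ by (\ref{eq:adapted}), so $v=\cores\widetilde v$ for some $\widetilde v\in H^1(U;\F)$. Since $U$ acts trivially on $V$, the vector $(0,0,\widetilde v)$ defines a class in $H^1(U;V)$. Its corestriction is represented by a cocycle $(z_1,z_2,v)$ on $G$.

The operator $z\mapsto(\alpha^{-1}z_1\circ s,\ z_2\circ s,\ \alpha^{-1}z_3\circ s)$ has odd order, preserves cocycles, and does not change the last coordinate $v$. After averaging over it, our cocycle is the last column of a graded homomorphism on the indices $1,\dots,4$, which extends $\theta$ and has $(3,4)$ entry $v$.

The same argument with row vectors, using $\theta'(B_i)=1$ and $u'\in W_i$, gives a graded homomorphism on the indices $2,\dots,5$, which extends $\theta'$ and has $(2,3)$ entry $u'$. The two agree on the indices $2,3,4$, by the uniqueness in Lemma \ref{lem:corner}. Together they give every entry of $\Theta$ except the corner, which Lemma \ref{lem:corner} supplies.
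\end{proof}

The next lemma says that the two ways of computing a linking number between crossing pairs differ by one.

\begin{lemma}\label{lem:reciprocity}
Suppose that $i<j<i^*<j^*$. If $\theta$ and $\theta'$ are adapted to $i$ and $j$, with corners $\kappa$ and $\kappa'$, then
\[
\kappa(g_j)+\kappa'(g_i)=1.
\]
\end{lemma}
\begin{proof}
Take $\Theta$ from Lemma \ref{lem:five}, and consider its restriction to $B_l$ for $l\neq j,j^*$. The entries $\Theta_{34},\Theta_{35},\Theta_{45}$ vanish there by (\ref{eq:adapted}). Then $\Theta_{24}$ is a homomorphism of weight $1$, so it vanishes too. It follows that $\Theta_{14}$ is a homomorphism on $B_l$, and that the submatrices on the indices $1,2,3$ and $1,2,5$ are homomorphisms $B_l\to{\rm U}_3$. This accounts for all entries. By Lemma \ref{lem:Bi},
\[
\Theta(\lambda_i)=\Theta(g_i\lambda_{i^*}g_i^{-1}),\qquad\text{and}\qquad\Theta(\lambda_l)=1\ \text{ for }l\neq i,i^*,j,j^*,
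\]
where the second equation uses that $\Theta_{12}$ vanishes on $B_l$. The symmetric argument on $B_j$, with the indices $3,4,5$ and $1,4,5$, gives $\Theta(\lambda_j)=\Theta(g_j\lambda_{j^*}g_j^{-1})$.

Entries of weight $\alpha^{\pm1}$ vanish on $G^s$. Hence the submatrix on the indices $1,3,5$ is a homomorphism $\psi\colon G^s\to{\rm U}_3$, with superdiagonal $(\kappa,\kappa')$. The elements $A=\psi(\lambda_i)$ and $A'=\psi(\lambda_j)$ have superdiagonals $(1,0)$ and $(0,1)$, so they have order two. Writing $C(c)$ for the central element with corner $c$, we have $(AA')^2=C(1)$ and
\[
\psi(\lambda_{i^*})=\psi(g_i)^{-1}A\,\psi(g_i)=A\,C(\kappa'(g_i)),\qquad\psi(\lambda_{j^*})=A'\,C(\kappa(g_j)).
\]
Applying $\psi$ to (\ref{eq:relation}) now shows that $C(1+\kappa'(g_i)+\kappa(g_j))$ is the identity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:planar}]
Suppose that $i<j<i^*<j^*$, and let $\theta$ be adapted to $i$, with corner $\kappa$. Then $\theta\circ\tau_j$ is also adapted to $i$, because $\tau_j$ commutes with $s$, preserves $W_i$, and sends $\lambda_i$ to a conjugate of $\lambda_i^{-1}$. Applying Lemma \ref{lem:reciprocity} to $\theta$ and to $\theta\circ\tau_j$, with the same $\theta'$, gives
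\begin{equation}\label{eq:invariant}
\kappa(\tau_j(g_j))=\kappa(g_j).
\end{equation}

On the other hand, let $\Lambda=\lambda_j\cdots\lambda_{j^*-1}$. By Lemma \ref{lem:tau}, $\tau_j(B_j)=B_j$ and $\tau_j(B_{j^*})=\Lambda B_{j^*}\Lambda^{-1}$. Hence $\tau_j(g_j)\Lambda$ conjugates $B_{j^*}$ onto $B_j$, and Proposition \ref{prop:pairing} gives
\[
\tau_j(g_j)\Lambda\in g_jB_{j^*}.
\]
Now $\theta(B_{j^*})=1$, and $g_j$, $\tau_j(g_j)$, and $\Lambda$ all lie in $G^s$. Therefore $\kappa(\tau_j(g_j))+\kappa(\Lambda)=\kappa(g_j)$. The product $\Lambda$ contains $\lambda_{i^*}$ but not $\lambda_i$, so $\kappa(\Lambda)=1$ by (\ref{eq:adapted}). This contradicts (\ref{eq:invariant}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove the conclusion whenever $K$ has a symmetric filling. By Propositions \ref{prop:pairing} and \ref{prop:planar}, the letters of $x_{r_1}\cdots x_{r_n}$ are divided into pairs of equal letters, no two of which cross. A pair whose letters are closest together consists of adjacent letters. Cancel this pair and repeat.
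\end{proof}

\subsection{Proofs of Theorem \ref{thm:free} and the corollaries}
By Theorem \ref{thm:main}, the assignment $K_r\mapsto x_r$ defines a homomorphism on the subgroup of $\mathcal A^{\rm top}$ generated by the $K_r$.

\begin{proof}[Proof of Theorem \ref{thm:free}]
For $r\geq1$, let $C_r=K_0\esum K_r\esum K_0^*\esum K_r^*$. This maps to $(x_0x_r)^2$. The elements $x_0x_r$ freely generate the subgroup of words of even length, so their squares freely generate a free group. Hence so do the $C_r$, in $\mathcal A^{\rm top}$ and therefore in $\mathcal A$. The underlying knot of $C_r$ is $L\#L$, where $L=K_0\#K_r$ is isotopic to its reverse mirror image, so it is ribbon. Connected sums of ribbon knots are ribbon.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:orders}]
The $n!$ sums map to distinct reduced words. Each has underlying knot $K_1\#\cdots\#K_n$, and half-Conway polynomial $(1+z^2)^n$ by \cite[Proposition 4.4]{BC}.
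\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mobius}]
Let $K$ be a word in the $C_r$, with exterior $E$. If the homology cylinder $E/\rho$ is topologically homology cobordant to the product, then $Y/\rho$ bounds a homology circle whose first homology is generated by the element $w_0$ from the proof of Lemma \ref{lem:tau}. Its orientation double cover $X$ is an $\F_2$-homology circle with boundary $Y$, and $\pi_1(X)$ maps to $\Z$ with $t=w_0^2\mapsto1$. Conjugation by $w_0$ is an automorphism of $\pi_1(X)$ compatible with $\tau_1$. Thus $X$ is a symmetric filling, and the word is trivial as in the proofs of Theorems \ref{thm:main} and \ref{thm:free}.
\end{proof}

\section{Equivariant slice disks in rational homology balls}\label{sec:half}

\begin{proof}[Proof of Theorem \ref{thm:half}]
Let $E$ be the exterior of $K$. Choose coordinates $(u,\mu)\in S^1\times S^1$ on $\partial E$, along the longitude and the meridian, in which $\rho(u,\mu)=(\overline u,-\mu)$. The invariant meridians $u=1$ and $u=-1$ surround the two fixed points.

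Give $V=S^1\times D^2$ the orientation-reversing involution $\iota(w,\zeta)=(\overline w,\overline w\zeta)$. The map $(u,y)\mapsto(u^2,\,u\exp(\pi\sqrt{-1}\,y/2))$ identifies
\[
\partial V=S^1\times[0,2]\,\big/\,(u,2)\sim(-u,0),
\]
and in these coordinates $\iota(u,y)=(\overline u,y)$. Form
\[
X=(E\times[0,1])\cup(V\times S^1)
\]
by gluing $((u,\mu),y)\in\partial E\times[0,1]$ to $((u,y),\mu)\in\partial V\times S^1$. The maps $\rho\times{\rm id}$ and $\iota\times(-{\rm id})$ fit together to give a free involution of $X$.

Let $\Delta\subset S^1\times(1,2)$ be a small invariant disk about $(1,3/2)$. Attach a $2$-handle $\Delta\times D^2$ to $X$ along $\Delta\times S^1$, and call the result $B$. The involution extends over the handle as $\iota\times(-{\rm id})$. It preserves the cocore $\Delta\times\{0\}$, and its fixed set is an arc in the cocore.

There is a homology equivalence $E\to D^2\times S^1$ which is the identity on the boundary. Hence $X$ has the homology of $V'\times S^1$, where $V'$ is obtained from $V$ by attaching a $2$-handle along the curve $u\mapsto(u^2,u)$. This is a punctured $\R P^3$. Thus $X$ is a $\Z[\frac12]$-homology circle generated by the $S^1$ factor, and $B$ is a $\Z[\frac12]$-homology ball.

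It remains to identify the boundary. The exterior of the knot $\partial\Delta\times\{0\}\subset\partial B$ is
\[
(E\times\{1\})\cup(P\times S^1)\cup(E\times\{0\}),
\]
where $P=S^1\times[1,2]-\operatorname{int}\Delta$ is a pair of pants, and the $S^1$ factor is the meridian on all three boundary tori. The involution acts on $P$ by a reflection, so this is the exterior of an equivariant connected sum. The two copies of $E$ have opposite orientations, but $\rho$ identifies $-E$ with $E$ and preserves each oriented invariant meridian, so both summands are $K$. Finally, the fixed arc $\{-1\}\times[1,2]$ of $P$ joins the meridian $u=-1$ of one copy to the meridian $u=1$ of the other. The summands are therefore joined at opposite fixed points, and the knot is $K\esum K$.
\end{proof}

\end{document}
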